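# Convergent perturbation theory for the binding energy of hydrogen-like atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Radiative corrections to the levels of a hydrogen-like atom are computed as a double series, first in the coupling $e$ to the field and then in powers and logarithms of the Coulomb coupling $\gamma=Ze^2/4\pi$. We prove that in the Nelson model without cutoffs both expansions of the binding energy converge. The series in $e$ converges in a disc independent of $\gamma\in(0,1]$. Near $\gamma=0$, each of its coefficients is the sum of a convergent series in rational powers of $\gamma$ and powers of $\log\gamma$. Hence formal perturbation theory determines the binding energy exactly. The same holds in the Pauli–Fierz model at fixed ultraviolet cutoff. In relativistic QED we prove that the $Z\alpha$ expansion of the renormalized one-loop self-energy of every Dirac–Coulomb level converges for small $Z\alpha$.

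## 1. Introduction

Ever since the first computations of the Lamb shift, radiative corrections to atomic levels have been obtained from a double expansion. One expands in the coupling $e$ between electron and field, keeping $\gamma=Ze^2/4\pi$ fixed. Each coefficient is then expanded in powers of $\gamma$ and $\log\gamma$.

Nelson's model [N] is a natural place to test this procedure, because its Hamiltonian exists without cutoffs. In this model Hainzl, Hirokawa and Spohn [HHS] determined the binding energy up to an error $O(e^7\log e)$ and found the perturbative value. They stressed that the perturbative computation is only formal. The ground state is not separated from the continuum, so Kato's theory does not apply. We show that both expansions nevertheless converge, and that together they reproduce the binding energy.

We follow the notation of [HHS], with electron mass $1/2$. The Hilbert space is $L^2(\mathbb R^3)\otimes\mathcal F$, where $\mathcal F$ is the Fock space of a massless scalar boson with field energy $H_{\rm f}$ and field momentum $P_{\rm f}$. Let
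$$A=a(\varphi),\qquad \varphi(k)=\frac{1_{|k|\le\Lambda}}{(2\pi)^{3/2}\sqrt{2|k|}}\,\frac{k}{|k|+k^2}.$$
With $p=-i\nabla_x$, the Hamiltonian after energy renormalization is
$$H=(p-P_{\rm f})^2-\frac{\gamma}{|x|}+H_{\rm f}-2e\big(A^*(p-P_{\rm f})+(p-P_{\rm f})A\big)+e^2(A^*A^*+AA+2A^*A).\tag{1.1}$$
Products of vectors are scalar products. We treat $e$ and $\gamma$ as independent parameters. Let $T$ be the operator on $\mathcal F$ obtained by putting $\gamma=0$ and $p=0$. For small real $e$, both $H$ and $T$ converge in the norm resolvent sense as $\Lambda\to\infty$, and so do their ground state energies [HHS].

The Pauli–Fierz model also has the form (1.1), up to an additive constant. There the bosons are photons, and $k/(|k|+k^2)$ is replaced by the polarization vector. For an electron with spin $\mathbf s$ one adds $-2e\,\mathbf s\cdot\mathcal B$, where $\mathcal B$ is the magnetic field at the origin. In this model $\Lambda$ stays fixed.

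**DEFINITION 1.** The binding energy is $E_{\rm bin}(e,\gamma)=\inf\operatorname{spec}T-\inf\operatorname{spec}H$. In the Nelson model it is taken at $\Lambda=\infty$.

**THEOREM 1.** *Consider the Nelson model without cutoffs, or the Pauli–Fierz model with or without spin.*

*(i) There are $e_0,C>0$ such that for $|e|<e_0$ and $0<\gamma\le1$,*
$$E_{\rm bin}(e,\gamma)=\sum_{N=0}^\infty b_N(\gamma)\,e^{2N},\qquad |b_N(\gamma)|\le C\gamma^2e_0^{-2N}.\tag{1.2}$$
*The $b_N$ are real analytic in $\gamma$. They are the limits, as the cutoffs are removed, of the Rayleigh–Schrödinger coefficients.*

*(ii) For every $N$ there are integers $Q\ge1$, $M\ge0$ and a number $\gamma_N>0$ such that*
$$b_N(\gamma)=\gamma^2\sum_{j=0}^\infty\sum_{m=0}^{M}c_{Njm}\,\gamma^{j/Q}(\log\gamma)^m,\qquad 0<\gamma<\gamma_N,\tag{1.3}$$
*with absolute convergence.*

Thus the numbers $c_{Njm}$ determine the binding energy: one sums (1.3), continues analytically in $\gamma$, and sums (1.2). No term beyond all orders is lost. Putting $\gamma=Ze^2/4\pi$ also extends the estimate of [HHS] to every order in $e$.

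The proof of (ii) applies to relativistic QED as well. Take electron mass $1$, and let
$$D=D_0-\gamma/|x|,\qquad D_0=\boldsymbol\alpha\cdot p+\beta,\qquad \alpha^\mu=(1,\boldsymbol\alpha),\qquad\alpha_\mu=(1,-\boldsymbol\alpha).$$
Here $\gamma=Z\alpha$, with $\alpha$ the fine structure constant. Let $\psi$ be the normalized bound state of $D$ with given quantum numbers $n,l,j,m_j$, and let $E$ be its energy. Put $\langle\beta\rangle=(\psi,\beta\psi)$ and
$$\mathcal A(k,z)=\big(\psi,\alpha_\mu e^{ikx}(D-z)^{-1}e^{-ikx}\alpha^\mu\psi\big).$$
The dominant part of the Lamb shift is the renormalized one-loop self-energy [M], [JMS, Eq. (2.18)],
$$\Delta E=\lim_{\Lambda\to\infty}\Big\{-4\pi i\alpha\int\frac{dk}{(2\pi)^3}\int_{C_F}\frac{d\omega}{2\pi}\Big[\frac1{k^2-\omega^2}-\frac1{k^2+\Lambda^2-\omega^2}\Big]\mathcal A(k,E-\omega)-\frac{3\alpha}{4\pi}\Big(\log\Lambda^2+\frac12\Big)\langle\beta\rangle\Big\}.\tag{1.4}$$
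Here $C_F$ is the Feynman contour. The real part of $\Delta E$ is the level shift, and the imaginary part gives the width.

**THEOREM 2.** *For every bound state there are integers $Q\ge1$, $M\ge0$ and functions $F_0,\dots,F_M$, holomorphic near the origin of $\mathbb C^2$, such that for all sufficiently small $\gamma>0$*
$$\Delta E=\alpha\,\gamma^{-M}\sum_{m=0}^M(\log\gamma)^m\,F_m\big(\gamma^{1/Q},\gamma^2\log\gamma\big).\tag{1.5}$$
*In particular, the expansion of $\Delta E$ in powers and logarithms of $Z\alpha$ exists to all orders and converges to $\Delta E$.*

**Remark.** The theorems concern convergence and do not identify which terms occur. The terms computed in the literature have integer exponents, and those of $\Delta E$ start at order $\gamma^4$ up to a logarithm. We do not prove $Q=1$, and we obtain no numerical radii of convergence. We also have no lower bound on $\gamma_N$ that is uniform in $N$. The order of summation in Theorem 1 therefore matters. We do not claim that the series converges when it is reordered by total powers of $e$ at fixed $Z$.

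Let us compare with earlier work. For an ultraviolet cutoff at the Rydberg scale, that is $\Lambda=O(\gamma^2)$, there are asymptotic expansions by Bach, Fröhlich and Pizzo [BFP]. Griesemer and Hasler [GH] obtained convergent expansions in the dipole approximation. Hasler and Herbst [HH] obtained them without this approximation, with coefficients that still depend on the fine structure constant. At fixed $\Lambda$, Barbaroux, Chen, Vougalter and Vugalter [BCVV] computed the Pauli–Fierz binding energy through its first logarithmic term, of order $\alpha^5\log\alpha$. Abdesselam and Hasler [AH] proved analyticity in the coupling for the translation invariant Nelson model with cutoff, and asked about the renormalized model.

For $\Delta E$, the first coefficients are the outcome of long calculations; see [Pa, JMS]. The series has been regarded as asymptotic and possibly divergent [J]. We know of no earlier convergence proof.

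The proof has two independent parts. For (1.2) we add the bosons shell by shell, as Pizzo does [Pi], and use a Feshbach reduction [BFS] at each step. The induction propagates a single form inequality for complex $e$. It is strong enough that the Coulomb potential can be added when the scale $\gamma^2$ is reached.

For (1.3) and (1.5) we use the preparation theorem of Lion and Rolin [LR] and the integration theory that grew out of it [CLR, CM]. Douglas, Grimm and Schlechter [DGS] applied the related theory of o-minimal structures to Feynman integrals with free propagators. Our main observation is that exact Coulomb propagators fit into the subanalytic framework, after an enlargement of it in the Dirac case.

Section 2 treats the self-energy of the free electron and Section 3 the ground state energy of the atom. Section 4 deals with products of Coulomb propagators. Theorems 1 and 2 are proved in Sections 5 and 6. The proofs of the lemmas are collected in Appendices A–C.

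## 2. Self-energy

In Sections 2 and 3 and in Appendix A we keep $\Lambda<\infty$ and discard the bosons with $|k|<\sigma$, where $0<\sigma\le1$. Let $\mathcal F_\sigma$ be the remaining Fock space, tensored with $\mathbb C^2$ if there is spin. Constants $c$ are independent of $\sigma,\gamma,e$, and in the Nelson model also of $\Lambda$. For forms $R$ and $B\ge0$ we write $|R|\le B$ if $|R(u,v)|^2\le B(u,u)B(v,v)$ for all $u,v$.

Let $H_\sigma(q,r)$ be (1.1) on $L^2\otimes\mathcal F_\sigma$, with $p$ replaced by $p+q$ and the number $r$ added. Define $T_\sigma(q,r)$ on $\mathcal F_\sigma$ in the same way, with $p=0$ and $\gamma=0$. The variables $-q$ and $r$ stand for the momentum and energy of softer bosons. They range over
$$\mathcal S=\{(q,r):r\ge w(q)\},\qquad w(q)=\sqrt{1+q^2}-1 .$$
Since $w$ is $1$-Lipschitz, $\mathcal S$ is invariant under $(q,r)\mapsto(q-k,r+|k|)$.

The symbol $B$ denotes either of the reference operators
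$$B^{\rm fr}(q,r)=(q-P_{\rm f})^2+H_{\rm f}+r,\qquad B^{\rm at}(q,r)=B^{\rm fr}(p+q,r)-\frac\gamma{|x|}+\frac{\gamma^2}4 .$$
The second is used only for $\gamma\le1$ and $\sigma\le3\gamma^2/16$, the gap of the Coulomb problem. Let $P$ project onto the kernel of $B_0=B(0,0)$, and let $\bar P=1-P$. Then $B(q,r)\ge r$ and $B_0\ge\sigma\bar P$. The group $G=SU(2)\times\{\pm1\}$ of rotations and inversion acts irreducibly on $\operatorname{Ran}P$, and the inversion acts trivially there.

We need three notions.

- A *pencil* is a $G$-covariant family of forms $X(q,r)=X_0+q\cdot X_1+(q^2+r)X_2$ on the form domain of $B_0$. It is *$\varepsilon$-normal* if $|X-B|\le\varepsilon B$ on $\mathcal S$.
- An invertible bounded operator $U$ is *admissible* if it commutes with $G$ and $U^{\pm1}$ are bounded in the norms $\|B(q,r+1)^{1/2}\cdot\|$, uniformly on $\mathcal S$. Such an operator preserves form domains, also after softer bosons are added.
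- A *dressing of size $\varepsilon$* of a pencil $K$ is a triple $(E,U,\tilde U)$ with $E\in\mathbb C$ such that $U$ and $\tilde U^*$ are admissible, $\|U-1\|,\|\tilde U-1\|\le\varepsilon$, and $\tilde UK(q,r-E)U$ is $\varepsilon$-normal.

If $K$ is symmetric, $E$ is real, $\tilde U=U^*$ and $\varepsilon<1$, then the dressed pencil is nonnegative on $\mathcal S$ and vanishes on $\operatorname{Ran}P$ at $(0,0)$. Hence
$$E=\inf\operatorname{spec}K(0,0),\qquad K(q,r)\ge E\ \text{ on }\mathcal S.\tag{2.1}$$

The next two lemmas are proved in Appendix A.

**LEMMA 1.** *There is $\delta_0>0$ with the following property. Let $X$ be $\varepsilon$-normal with $\varepsilon\le1/4$. Let $W$ be a pencil with $|W(q,r)|\le\delta B(q,r+\sigma)$ on $\mathcal S$, where $\delta\le\delta_0$. Then there are $\lambda\in\mathbb C$ and admissible $U,\tilde U^*$ with*
$$|\lambda|\le4\delta\sigma,\qquad\|U-1\|+\|\tilde U-1\|\le c\delta,$$
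*such that $\tilde U(X+W)(q,r-\lambda)U$ is $(\varepsilon+c\delta)$-normal. The triple $(\lambda,U,\tilde U)$ depends holomorphically on $X,W$. If $X,W$ are symmetric, then $\lambda$ is real and $\tilde U=U^*$.*

**LEMMA 2.** *Let $e\in\mathbb C$, $|e|\le1$.*

*(i) For $\sigma=1$ one has $|T_1(q,r)-B^{\rm fr}(q,r)|\le c|e|B^{\rm fr}(q,r+1)$ on $\mathcal S$.*

*(ii) Let $K_\sigma$ be $T_\sigma$, or $H_\sigma$ with any complex Coulomb coupling. Let $(E,U,\tilde U)$ be a dressing of $K_\sigma$ of size $\varepsilon\le1/4$, and let $\sigma/2\le\sigma'<\sigma$. Then $\tilde UK_{\sigma'}(q,r-E)U=X'+W$, where, relative to the reference operator with cutoff $\sigma'$, the pencil $X'$ is $\varepsilon$-normal and $|W(q,r)|\le c|e|\sigma^{1/2}B(q,r+\sigma')$ on $\mathcal S$.*

**THEOREM 3.** *Let $e_0$ be small enough. For $e\in\mathbb C$ with $|e|<e_0$, the pencil $T_\sigma$ has a dressing of size $ce_0$ that is holomorphic in $e$. Its energy $E^0_\sigma(e)$ equals $\inf\operatorname{spec}T_\sigma(0,0)$ for real $e$, and*
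$$|E^0_\sigma(e)|\le c,\qquad|E^0_\sigma(e)-E^0_{\sigma'}(e)|\le c\sigma^{3/2}\quad(\sigma'<\sigma).\tag{2.2}$$

*Proof.* For $\sigma=1$ apply Lemma 1 with $X=B^{\rm fr}$, using Lemma 2(i). Then halve the cutoff repeatedly, with a shorter last step if necessary. At each step apply Lemma 2(ii) and then Lemma 1.

The step starting at $\sigma$ increases the size by at most $ce_0\sigma^{1/2}$ and moves the energy by at most $ce_0\sigma^{3/2}$. Both series are geometric. Thus the size stays below $1/4$, and (2.2) follows. For real $e$, (2.1) identifies the energy. By holomorphy it does not depend on the choice of shells for complex $e$ either. ∎

Let $X$ be the dressed pencil of Theorem 3 and $\varepsilon$ its size. Letting $r\to\infty$ gives $\|X_2-1\|\le\varepsilon$. Moreover $w(q)\le w(q-P_{\rm f})+H_{\rm f}\le B^{\rm fr}(q,0)$. Comparing $r=0$ with $r=w(q)$ therefore gives
$$|X(q,0)-B^{\rm fr}(q,0)|\le3\varepsilon B^{\rm fr}(q,0)\qquad\text{for all }q\in\mathbb R^3.\tag{2.3}$$

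## 3. Ground state energy

Let $E_\sigma(e,\gamma')$ be the ground state energy of $H_\sigma(0,0)$ with Coulomb coupling $\gamma'$.

**THEOREM 4.** *There are $e_0,\delta_1>0$ such that, for $0<\gamma\le1$ and $\sigma\le3\gamma^2/16$, the function $E_\sigma$ extends holomorphically to $|e|<e_0$, $|\gamma'-\gamma|<\delta_1\gamma$. In this domain*
$$|E_\sigma(e,\gamma')-E^0_\sigma(e)|\le c\gamma^2 .$$

*Proof.* First let $\sigma=3\gamma^2/16$, and take $U,\tilde U,X$ from Theorem 3. The operators $U,\tilde U$ act only on $\mathcal F_\sigma$, so they commute with $x$ and $p$. Hence
$$\tilde UH_\sigma\big(q,r-E^0_\sigma+\tfrac{\gamma^2}4\big)U=X(p+q,0)+\Big(r+\frac{\gamma^2}4-\frac{\gamma'}{|x|}\Big)\otimes X_2=B^{\rm at}(q,r)+W(q,r),$$
where
$$W=(X-B^{\rm fr})(p+q,0)+\Big(r+\frac{\gamma^2}4-\frac\gamma{|x|}\Big)\otimes(X_2-1)+\frac{\gamma-\gamma'}{|x|}\otimes X_2 .$$
The hydrogen bound $\gamma/|x|\le\frac12(p+q-P_{\rm f})^2+\frac12\gamma^2$ gives
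$$B^{\rm fr}(p+q,0)+\frac\gamma{|x|}\le c\,B^{\rm at}(q,\gamma^2).\tag{3.1}$$
By (2.3) and (3.1), $|W(q,r)|\le c(e_0+\delta_1)B^{\rm at}(q,r+\sigma)$. Furthermore $B^{\rm at}(q,r+1)$ is comparable to $B^{\rm fr}(p+q,r+w(p+q)+1)$, so $U$ and $\tilde U^*$ are admissible for $B^{\rm at}$.

Lemma 1, applied to $B^{\rm at}+W$, now yields a dressing of $H_\sigma$ of size $c(e_0+\delta_1)$. Its energy lies within $c\gamma^2$ of $E^0_\sigma$.

We then lower $\sigma$ exactly as in the proof of Theorem 3, now with $B^{\rm at}$. In total the size grows by at most $ce_0\gamma$, and the energy moves by at most $c\gamma^3$. By (2.2), $E^0_\sigma$ also moves by at most $c\gamma^3$. All steps are holomorphic in $(e,\gamma')$, and for real parameters (2.1) identifies the energy with $E_\sigma$. ∎

## 4. Coulomb amplitudes

We treat the Schrödinger and Dirac cases together. Put $\mathsf g=0$ in the first and $\mathsf g=\gamma^2$ in the second.

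"Subanalytic" will mean globally subanalytic, that is, definable over the real field with restricted analytic functions; see [CM]. This class contains the semialgebraic functions and the restrictions of analytic functions to compact boxes. It is closed under algebraic operations and composition. Complex quantities are regarded as pairs of real ones.

**DEFINITION 2.** Let $X$ be a subanalytic set whose first coordinate is $\gamma\in(0,1)$. A function on $X$ is *tame* if, for some $\gamma_0>0$, the set $X\cap\{\gamma<\gamma_0\}$ has a finite subanalytic partition on whose pieces the function is a finite sum of terms
$$u(x)\,(\log h(x))^m\,\Phi\big(\xi(x),\mathsf g\log h(x)\big).\tag{4.1}$$
Here $u$ is subanalytic, $h=(h_1,\dots,h_l)$ has positive subanalytic components, and $m$ is a multi-index. The map $\xi$ is subanalytic with values in a compact set $K\subset\mathbb R^n$. The function $\Phi$ is holomorphic on $O\times\mathbb C^l$ for a complex neighbourhood $O$ of $K$, and $|\Phi(\xi,\lambda)|\le ce^{c|\lambda|}$ there.

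Tame functions form an algebra. It is closed under complex conjugation and under subanalytic substitutions that preserve $\gamma$. If $u$ is subanalytic with $\operatorname{Re}u>0$, and $s$ is analytic at $0$ with $s(0)$ rational, then $u^{s(\mathsf g)}$ is tame.

**LEMMA 3.** *Let $f$ be tame.*

*(a) If $f$ is defined on $X\times\mathbb R^n$, and every $f(x,\cdot)$ has bounded support and lies in $L^{3/2}$, then $\int f(x,y)\,dy$ is tame.*

*(b) Let $f$ be defined on $X\times(0,1)$. Suppose $f(x,y)=f_0(x)+O(y^\delta)$ as $y\downarrow0$, where $\delta>0$ is fixed and the implied constant may depend on $x$. Then $f_0$ is tame. For $\mathsf g=0$ it suffices that the limit exists and is finite.*

*(c) If $f$ depends on $\gamma$ alone, then for small $\gamma$ it equals $\gamma^{-M}\sum_{m\le M}(\log\gamma)^mF_m(\gamma^{1/Q},\mathsf g\log\gamma)$, with $F_m$ holomorphic near the origin.*

For $\mathsf g=0$, tame functions are the constructible functions of Cluckers and Miller [CM], and the lemma is known. Complex powers of subanalytic functions are treated in [CCRS]. We need exponents that depend on $\gamma$, and give a proof in Appendix B. Part (a) also covers integrals over spheres and compact contours, by parametrization.

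Let $G(z)$ be the resolvent of $p^2-\gamma/|x|$ or of $D$, where $\gamma$ is small. Put
$$\kappa=\sqrt{-z},\quad\nu=\frac\gamma{2\kappa}\quad(\operatorname{Re}z<0),\qquad\text{respectively}\qquad\kappa=\sqrt{1-z^2},\quad\nu=\frac{\gamma z}\kappa\quad(|\operatorname{Re}z|<1).$$
In both regions $|\arg\kappa|<\pi/4$. Fix $\nu_0<\infty$. We call $z$ in the respective region *allowed* if $|\nu|\le\nu_0$ and $z$ is not an eigenvalue. Only finitely many eigenvalues have $|\nu|\le\nu_0$, so this is a semialgebraic condition on $(\gamma,z)$.

In the Schrödinger case a *vertex* is $e^{iqx}$ or $e^{iqx}p_a$, and $\psi$ is the ground state. In the Dirac case a vertex is $e^{iqx}$ times a constant matrix, and $\psi$ is as in Theorem 2.

**THEOREM 5.** *For vertices $M_j$ with momenta $q_j$, and allowed $z_j$, the amplitude*
$$\big(\psi,M_0\,G(z_1)M_1\cdots G(z_n)M_n\,\psi\big)\tag{4.2}$$
*is a tame function of $(\gamma,z_1,\dots,z_n,q_0,\dots,q_n)$.*

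Write $r=|x|$ and $\hat x=x/r$. A *test function* has the form $r^{-1}Y(r,\hat x)e^{ikx-\eta r}$, where $Y$ is a polynomial of fixed degree, spinor valued in the Dirac case. Its parameters are $k\in\mathbb R^3$, $\eta>0$ and the coefficients of $Y$. The following lemma is proved in Appendix C.

**LEMMA 4.** *Let $u,v$ be test functions, with the polynomial of $v$ divisible by $r$. Then $(u,\psi)$ and $(u,G(z)v)$ are tame functions of $\gamma$, the allowed $z$, and the parameters of $u,v$.*

*Proof of Theorem 5.* For $0<\eta<1$ let $f_k=e^{ikx-\eta r}$ and
$$C_\eta=e^{-\eta r}\,1_{|p|\le1/\eta}\,e^{-\eta r}=(2\pi)^{-3}\int_{|k|\le1/\eta}|f_k\rangle\langle f_k|\,dk .$$
Then $\|C_\eta\|\le1$. On $\mathcal D=\{u\in H^1:ru\in L^2\}$ we have $\|(1-C_\eta)u\|\le c\eta(\|u\|_{H^1}+\|ru\|)$.

The operators $T_j=G(z_j)M_j$ extend to bounded operators, map $H^1$ to $H^1$, and have bounded commutators with $x$. So they preserve $\mathcal D$, which contains $\psi$. By telescoping,
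$$(M_0^*\psi,\,C_\eta T_1C_\eta\cdots T_nC_\eta\psi)\tag{4.3}$$
differs from (4.2) by $O(\eta)$.

Each $M_jf_k$ is a test function with polynomial divisible by $r$. Thus (4.3) is the integral, over a product of balls, of a product of the functions in Lemma 4. For fixed parameters the integrand is bounded. Lemma 3(a) and (b) complete the proof. ∎

## 5. Proof of Theorem 1

**Part (i).** Restrict the coupling to $|k|\ge\sigma$, but keep the full Fock space. Then $H$ becomes $H_\sigma(-P',H')$, where $P'$ and $H'$ are the momentum and energy of the bosons below $\sigma$. The joint spectrum of $(-P',H')$ lies in $\mathcal S$. By (2.1), the ground state energy is still $E_\sigma$. The same argument applies to $T$.

The $L^2$ norm of $(1+|k|^{-1/2})\varphi$ on $\{|k|<\sigma\}$ tends to zero with $\sigma$. So the omitted interaction tends to zero in relative form norm, and the ground state energies converge. In the Nelson model we then let $\Lambda\to\infty$. Thus $E^0_\sigma-E_\sigma\to E_{\rm bin}$ for real parameters.

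By Theorem 4 and Vitali's theorem, both limits are locally uniform in $|e|<e_0$, $|\gamma'-\gamma|<\delta_1\gamma$. Hence $E_{\rm bin}$ is holomorphic there and bounded by $c\gamma^2$, and the Taylor coefficients converge. It is even in $e$, by the symmetry $a\mapsto-a$. Cauchy's estimate gives (1.2).

**Part (ii).** Here $\mathsf g=0$. Let $\sigma<\gamma^2/8$ and $\Lambda<\infty$, and let $\Psi$ be a normalized ground state at $e=0$. For sufficiently small $e$, the circle $|z+\gamma^2/4|=\sigma/2$ encloses exactly one point of the spectrum of $H_\sigma=H_\sigma(0,0)$. With spin this follows from the irreducibility of the action of $G$. Hence
$$E_\sigma=\oint z\,(\Psi,(H_\sigma-z)^{-1}\Psi)\,dz\Big/\oint(\Psi,(H_\sigma-z)^{-1}\Psi)\,dz.\tag{5.1}$$
At $e=0$ the denominator is a nonzero constant. So the Taylor coefficients of $E_\sigma$ are polynomials in those of the two integrals.

Conjugation with $e^{-ixP_{\rm f}}$ fixes $\Psi$, and turns $p-P_{\rm f}$ into $p$ and $a(k)$ into $e^{ikx}a(k)$. Expand the resolvent in $e$ and contract the field operators, using $a(k)f(H_{\rm f})=f(H_{\rm f}+|k|)a(k)$.

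Each coefficient becomes a finite sum of integrals over $z$ and over momenta $\sigma\le|k_i|\le\Lambda$. The integrand is a bounded semialgebraic function times an amplitude (4.2). In this amplitude the $q_j$ are sums of terms $\pm k_i$, and $z_j=z-\sum_{i\in I_j}|k_i|$ for certain index sets $I_j$.

We have $\operatorname{Re}z_j\le-\gamma^2/8$, hence $|\nu|\le2$. Also, $z_j$ has distance at least $\sigma/2$ from the Coulomb spectrum. So the $z_j$ are allowed and the integrand is bounded. By Theorem 5 and Lemma 3(a), the Taylor coefficients of $E_\sigma$ are tame functions of $(\gamma,\sigma,\Lambda)$. The same holds for $E^0_\sigma$, whose integrands are semialgebraic.

By part (i), the coefficients of $E^0_\sigma-E_\sigma$ converge as $\sigma\to0$, and in the Nelson model then as $\Lambda\to\infty$. Apply Lemma 3(b) with $\sigma=\gamma^2y/8$ and then with $\Lambda=1/y$. It follows that $b_N$ is tame. Lemma 3(c) gives a convergent expansion, and the bound in (1.2) excludes exponents below $2$. This is (1.3). ∎

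## 6. Proof of Theorem 2

Here $\mathsf g=\gamma^2$, and constants in estimates may depend on $\gamma$. We first rotate the contour in (1.4) to the imaginary axis, as usual. Let $a(R)$ be the average of
$$\tfrac12\big[\mathcal A(k,E+i\omega)+\mathcal A(k,E-i\omega)\big]\tag{6.1}$$
over the sphere $k^2+\omega^2=R^2$ in $\mathbb R^4$. The function (6.1) is bounded, because $E$ is isolated and its pole cancels.

The rotation picks up the eigenfunctions $\psi'$ with energy $E'\le E$. They have weight $w'=1$ if $E'<E$ and $w'=\frac12$ if $E'=E$. This finite list does not depend on $\gamma$ for small $\gamma$. Put $j^\mu=\psi'^\dagger\alpha^\mu\psi$. The integral term in (1.4), divided by $\alpha$, becomes
$$\frac1{2\pi}\int_0^\infty\frac{\Lambda^2}{R^2+\Lambda^2}\,a(R)\,R\,dR+\mathcal P+o(1),\qquad\mathcal P=\sum_{\psi'}w'\iint\overline{j_\mu(x)}\,j^\mu(y)\frac{e^{i(E-E')|x-y|}}{|x-y|}\,dx\,dy.\tag{6.2}$$
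The term $o(1)$ is the contribution of the regulator to the residues. It is a Yukawa integral that vanishes as $\Lambda\to\infty$.

**Large $R$.** We claim that
$$a(R)=3\langle\beta\rangle R^{-2}+O(R^{-3}\log R).\tag{6.3}$$
Let $D'=D-E$ and $N=(i\omega-\boldsymbol\alpha\cdot k)/R^2$. As forms on $H^1$,
$$G_k:=e^{ikx}G(E+i\omega)e^{-ikx}=(N^{-1}+D')^{-1}=N-ND'N+ND'G_kD'N .$$
The first term has average zero.

The second term has average $\mathcal T(D')/4R^2$, where $\mathcal T(Y)=\alpha_\mu Y\alpha^\mu$. We have $\mathcal T(1)=-2$, $\mathcal T(\boldsymbol\alpha)=2\boldsymbol\alpha$ and $\mathcal T(\beta)=4\beta$. Hence $\mathcal T^2(D')=4D'+12\beta$. Since $D'\psi=0$, this gives the main term of (6.3).

Since $\psi\in H^1$ and $\|N\|=1/R$, the third term contributes at most $cR^{-2}|\omega|^{-1}$ to $\mathcal A$. For $|\omega|\le1$ we may drop $i\omega$ from the numerator of $N$, at a cost $O(R^{-3})$. Only the part of $G_k$ that is even in $\omega$ then enters (6.1), and this part is bounded. So the contribution to (6.1) is at most $cR^{-2}(1+|\omega|)^{-1}$. Averaging proves (6.3).

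Now use
$$\int_0^\infty\frac{\Lambda^2}{R^2+\Lambda^2}\frac{R\,dR}{1+R^2}=\log\Lambda+o(1).$$
It follows that the limit (1.4) exists and that
$$\frac{\Delta E}\alpha=\frac1{2\pi}\int_0^\infty\Big(a(R)-\frac{3\langle\beta\rangle}{1+R^2}\Big)R\,dR-\frac3{8\pi}\langle\beta\rangle+\mathcal P.\tag{6.4}$$

**Tameness.** For the given level, $1-E^2\ge c_0\gamma^2$ with $c_0>0$ independent of $\gamma$. For $z=E+i\omega$ this gives
$$|\nu|^2\le\frac{\gamma^2(1+\omega^2)}{c_0\gamma^2+\omega^2}\le\frac1{c_0}+1 .$$
So $z$ is allowed for all $\omega\ne0$. By Theorem 5 and Lemma 3(a), $\langle\beta\rangle$ and $a(R)$ are tame. So is the integral in (6.4) truncated at $R=1/y$. By (6.3) the truncation error is $O(y^{1/2})$, and Lemma 3(b) applies.

In $\mathcal P$ insert the form (C.1) of the eigenfunctions. Put $x=ts\hat x$ and $y=t(1-s)\hat y$, and integrate over $t>0$ by (C.2). The result is a tame function of $(\gamma,s,\hat x,\hat y)$, bounded by $c/|\hat x-\hat y|$. It lies in $L^{3/2}$, so $\mathcal P$ is tame.

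Thus $\Delta E/\alpha$ is tame, and Lemma 3(c) gives (1.5). ∎

## Appendix A. Estimates needed for Theorems 3 and 4

We begin with three inequalities. Since $B(q+\xi,r)+B(q-\xi,r)=2B(q,r+\xi^2)$, we have for $r\ge0$
$$B(q+\xi,r)\le2B(q,r+\xi^2).\tag{A.1}$$
Next,
$$q^2P\le cB(q,r)\quad\text{on }\mathcal S.\tag{A.2}$$
For $r\le1$ this follows from $q^2=w(w+2)\le3r$. For $r>1$ use $qP=P(p+q-P_{\rm f})-Pp$, the bound $\|Pp_a\|\le\gamma$, and (3.1). In the free case omit $p$.

Finally, let $R$ be a pencil with $|R(q,r)|\le aB(q,r+s)$ on $\mathcal S$, for some $s>0$. Then $\|R_2\|\le a$, and each component of the $q$-gradient satisfies
$$|\nabla R(q)|\le c\,a\,s^{-1/2}B(q,r+s)\quad\text{on }\mathcal S.\tag{A.3}$$
To see this, take $\xi^2=s$ and $r'=2r+s$. The Hessian of $w$ is at most $1$, so $w(q+\xi)+w(q-\xi)\le r'$. Thus $(q\pm\xi,r')\in\mathcal S$. Now apply (A.1) to $2\xi\cdot\nabla R(q)=R(q+\xi,r')-R(q-\xi,r')$.

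*Proof of Lemma 1.* Let $Y=X+W$, so that $\|Y_2-1\|\le\varepsilon+\delta\le\frac12$. For $|\lambda|\le4\delta\sigma$ put $Y^\lambda=Y_0-\lambda Y_2$. On $\operatorname{Ran}\bar P$,
$$|Y^\lambda-B_0|\le(\varepsilon+8\delta)B_0\le\tfrac12B_0 .$$
So $\bar PY^\lambda\bar P$ has an inverse $\bar R$ there, with $\|B_0^{1/2}\bar RB_0^{1/2}\|\le2$. Normality at $(0,0)$ gives $X_0P=PX_0=0$. Hence $\chi=-\bar RY^\lambda P$ and $\tilde\chi=-PY^\lambda\bar R$ satisfy
$$\|B_0^{1/2}\chi\|+\|\tilde\chi B_0^{1/2}\|\le c\delta\sigma^{1/2},\qquad\|\chi\|+\|\tilde\chi\|\le c\delta.\tag{A.4}$$

By Schur's lemma, $PY^\lambda(P+\chi)=f(\lambda)P$ with a scalar holomorphic function $f$. It obeys
$$|f(\lambda)+\lambda|\le\delta\sigma+\tfrac12|\lambda|+c\delta^2\sigma .$$
By Rouché's theorem, $f$ has exactly one zero in $|\lambda|<4\delta\sigma$, and this zero is simple. Take it as $\lambda$, and put $U=1+\chi$ and $\tilde U=1+\tilde\chi$. Then $Y^\lambda UP=0$ and $P\tilde UY^\lambda=0$. Holomorphic dependence follows from simplicity of the zero. The statement about symmetric pencils follows from its uniqueness.

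By (A.1), (A.4) and (A.2), on $\mathcal S$,
$$\chi^*B(q,r+\sigma)\chi\le c\delta^2(\sigma+r+q^2)P\le c\delta^2B(q,r+\sigma).$$
The same holds for $\tilde\chi^*$. Hence $U$ and $\tilde U^*$ are admissible, and the pencil $\Delta=\tilde UY(q,r-\lambda)U-X$ satisfies
$$|\Delta(q,r)|\le c\delta B(q,r+\sigma)\quad\text{on }\mathcal S.\tag{A.5}$$

It remains to remove $\sigma$ from the right side. This is immediate for $r\ge\sigma$, so let $r<\sigma$. Then $q^2\le3r$, and (A.1) gives $B_0+r\le8B(q,r)$. We bound the three terms of $\Delta$ by $c\delta(B_0+r)$.

First, $\Delta_0=\bar P\Delta_0\bar P$ by the choice of $\lambda$. So (A.5) gives $|\Delta_0|\le c\delta B_0$. Second, $\|(q^2+r)\Delta_2\|\le c\delta r$. Third, (A.3) gives $|\Delta_1|\le c\delta\sigma^{-1/2}(B_0+\sigma)$, and inversion symmetry gives $P\Delta_1P=0$. Therefore
$$|\Delta_1(u,v)|\le c\delta\Big(\sigma^{-1/2}\|B_0^{1/2}u\|\|B_0^{1/2}v\|+\|u\|\|B_0^{1/2}v\|+\|B_0^{1/2}u\|\|v\|\Big).$$
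Multiplying by $|q|\le\sqrt{3r}$ and using $r<\sigma$, we get $|q\cdot\Delta_1|\le c\delta(B_0+r)$. ∎

*Proof of Lemma 2.* (i) These are Nelson's estimates [N]. On $|k|\ge1$, the norms $\||k|^{-1/2}\varphi\|$ and $\||k|^{-1/4}\varphi\|$ are bounded by $c$. The first gives $\|Au\|\le c\|H_{\rm f}^{1/2}u\|$. This controls the terms linear in $A$ or $A^*$, and the term $A^*A$. The spin term is handled in the same way.

For $v$ with $n+2$ bosons, the Schwarz inequality gives
$$\|AAv\|^2\le c(n+1)(n+2)\big(v,|k_1|^{1/2}|k_2|^{1/2}v\big)\le c(n+1)(v,H_{\rm f}v).$$
On $\mathcal F_1$ the boson number is at most $H_{\rm f}$. Hence $|AA|\le c(H_{\rm f}+1)$, and likewise for $A^*A^*$.

(ii) Mark by a prime the field operators of the shell $\sigma'\le|k|<\sigma$, and let $X=\tilde UK_\sigma(q,r-E)U$. Expanding (1.1) gives the stated decomposition with
$$X'=X(q-P',r+H'),$$
$$W=-e\big(A'^*\nabla X(q-P')+\nabla X(q-P')A'\big)+e^2X_2\,(A'^*A'^*+A'A'+2A'^*A')-2e\,\tilde U\mathbf sU\cdot\mathcal B'.$$
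The new reference operator is $B(q-P',r+H')$. The invariance of $\mathcal S$ shows that $X'$ is $\varepsilon$-normal.

The form factors of $A'$ and $\mathcal B'$ have norm at most $c\sigma$. The number of bosons in the shell is at most $2H'/\sigma$. So the last two terms of $W$ are bounded by $c|e|\sigma(H'+\sigma')$.

For the first term, let $u$ have $n+1$ and $v$ have $n$ bosons in the shell. Put $q_n=q-\sum_{i\le n}k_i$ and $r_n=r+\sum_{i\le n}|k_i|$. Then
$$(A'u,\nabla X(q-P')v)=\sqrt{n+1}\int\varphi(k)\cdot\nabla X(q_n)\big(u(k,k_1,\dots,k_n),v(k_1,\dots,k_n)\big)\,dk\,dk_1\cdots dk_n .$$
Apply (A.3) at $(q_n,r_n)$ with $s=(n+1)\sigma$. Every boson in the shell has energy at least $\sigma/2$, and $k^2\le\sigma$. Together with (A.1) this gives
$$B(q_n,r_n+s)\le cB(q_n,r_n+\sigma'),\qquad B(q_n,r_n+s)\le cB(q_n-k,r_n+|k|+\sigma').$$
The right sides are the fibres of the new reference operator, with $\sigma'$ added, at the arguments of $v$ and $u$. The Schwarz inequality now gives the required form bound with constant
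$$c\sqrt{n+1}\;s^{-1/2}\sigma=c\sigma^{1/2}.$$
Sum over $n$, again by the Schwarz inequality. The term $\nabla X\,A'$ is treated in the same way. ∎

## Appendix B. Integrals and limits of tame functions

We use the preparation theorem of Lion and Rolin [LR], in the form of [CM, Theorem 2.4 and Lemma 2.6].

*Given finitely many real subanalytic functions of $(x,y)$, $y\in\mathbb R$, and finitely many subanalytic sets, the domain has a compatible finite partition into graphs and bands $\{x\in X',\ y_-(x)<y<y_+(x)\}$, with $y_\pm$ subanalytic or infinite. On each band there are an integer $Q\ge1$ and a subanalytic $\theta(x)\neq y$, either identically zero or comparable to $y$, with the following property. If $t=|y-\theta(x)|^{1/Q}$, each of the functions has the form*
$$a(x)\,t^n\,V(\zeta),\qquad n\in\mathbb Z,\qquad\zeta=\big(\zeta_0(x),\,a_-(x)/t,\,a_+(x)\,t\big).$$
*Here $a$, $a_\pm$ and the vector $\zeta_0$ are subanalytic, $\zeta$ is bounded, and $V$ is analytic and positive near the closure of the range of $\zeta$.*

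*Proof of Lemma 3.* We prove (a) and (b) in a stronger form: there is a tame function that equals the integral, or the limit, at every $x$ with small $\gamma$ at which the hypothesis holds.

Prepare all the functions $\operatorname{Re}u,\operatorname{Im}u,h_i,\xi_i$ that occur in (4.1). For the $\xi_i$, the factors $a(x)t^n$ are bounded. Replace $a_\pm$ by the maximum of $|a_\pm|$ and those $|a|^{1/|n|}$ with $\pm n>0$. Add the resulting bounded ratios, the factors with $n=0$, and $\mathsf g$ to $\zeta_0$. Then $\xi$ is an analytic function of $\zeta$.

Also $\log h_i=\log a_i(x)+n_iL+\log V_i(\zeta)$, where $L=\log t$. So on each band $f$ is a finite sum of terms
$$u(x)\,t^nL^m\,\Phi\big(\zeta,\lambda(x),\mathsf gL\big),\qquad\lambda_i=\mathsf g\log a_i .\tag{B.1}$$
Here $u$ is tame, and $\Phi$ is entire of exponential type in its last arguments, as in Definition 2.

**(b)** Only bands with $y_-=0$ matter. On them $\theta=0$, and $a_-=0$ because $\zeta$ is bounded. For small $\gamma$, Taylor expansion in $a_+t$ gives
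$$f=\sum_{n_0\le n\le0}t^nF_n(x,L)+O(t^{1/2}).$$
Each $F_n(x,\cdot)$ is entire of exponential type at most $c\mathsf g$, and $F_0(x,0)$ is tame.

An entire function of exponential type $\tau$ vanishes identically if it is $O(e^{-\tau'|L|})$ on a ray for some $\tau'>\tau$. Indeed, its Laplace transform along the ray is then holomorphic for $|z|>\tau$ and for $\operatorname{Re}z>-\tau'$, and vanishes at infinity.

For small $\gamma$ this shows successively that $F_n=0$ for $n<0$, and then that $F_0(x,\cdot)=f_0(x)$. So $f_0(x)=F_0(x,0)$. If $\mathsf g=0$, the $F_n$ are polynomials in $L$, and a finite limit already forces the same conclusion.

**(a)** By Fubini's theorem and Hölder's inequality it suffices to treat one variable $y$. Null sets do no harm, because we prove the stronger form. On an unbounded band, $f(x,\cdot)$ is analytic and vanishes for large $|y|$, so it is zero.

On the bounded bands we construct tame primitives. Since $dy=\pm Qt^Q\,dL$, it is enough to integrate (B.1) with respect to $L$. Cover the closure of the range of $\zeta=(\zeta_0,\zeta_-,\zeta_+)$ by finitely many small boxes, each lying well inside a polydisc on which $\Phi$ is holomorphic. Subdivide the bands accordingly.

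Suppose the centre of the box has $\zeta_-\ne0$. Take $\zeta_-$ as the variable, so that
$$t=a_-/\zeta_-,\qquad\zeta_+=a_-a_+/\zeta_-,\qquad L=\log a_--\log\zeta_- .$$
The integrand is holomorphic in $(\zeta_0,a_-a_+,\zeta_-)$ near the centre, and integration from the centre gives a tame primitive. The case $\zeta_+\ne0$ is analogous.

Otherwise expand $\Phi=\sum\Phi_{ij}(\zeta_0,\lambda,\tau)\zeta_-^i\zeta_+^j$, where $\tau=\mathsf gL$. The factor $t^n\zeta_-^i\zeta_+^j$ is proportional to $e^{n'L}$, with $n'=n-i+j$. A primitive of the $(i,j)$ term is $u\,t^n\zeta_-^i\zeta_+^j$ times
$$\sum_{l=0}^m\big[(-\partial_L)^lL^m\big]\,(n'+\mathsf g\partial_\tau)^{-l-1}\Phi_{ij}\quad(n'\ne0),\qquad L^{m+1}\int_0^1s^m\,\Phi_{ij}(\zeta_0,\lambda,s\tau)\,ds\quad(n'=0).$$
By Cauchy's estimate, $\partial_\tau$ is bounded in the norm $\sup e^{-c(|\lambda|+|\tau|)}|\Phi|$. So for small complex $\mathsf g$, the inverse $(n'+\mathsf g\partial_\tau)^{-1}$ is holomorphic in $\mathsf g$ and bounded uniformly in $n'\neq0$. The sum over $i,j$ converges on the same polydisc and is tame.

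Now integrate over $(y_-,y_+)$ with a fraction $s$ of its length removed at each end. The result is tame in $(x,s)$. By Hölder's inequality it differs from the full integral by $O(s^{1/3})$. Apply (b).

**(c)** A subanalytic function of $\gamma$ is, for small $\gamma$, a convergent Laurent series in some $\gamma^{1/Q}$ with finite principal part. Thus each $\log h_i$ is a rational multiple of $\log\gamma$ plus a holomorphic function of $\gamma^{1/Q}$. Insert this into (4.1). ∎

## Appendix C. The Coulomb resolvent

*Proof of Lemma 4.* By the standard explicit formulas, $\psi$ is a finite sum of terms
$$c(\gamma)\,r^{-1}(\lambda r)^{s}e^{-\lambda r}\,Y(\hat x).\tag{C.1}$$
Here $Y$ is a polynomial, and $c$ and $\lambda>0$ are subanalytic for small $\gamma$. The exponent is $s=\sqrt{n_1^2-\mathsf g}+n_2$, with integers $n_1\ge1$ and $n_2\ge0$. Radial integrals are evaluated by
$$\int_0^\infty r^{a-1}e^{-br}dr=\Gamma(a)\,b^{-a},\qquad\operatorname{Re}b>0.\tag{C.2}$$
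The remaining integrand on the sphere is tame and bounded. So $(u,\psi)$ is tame. We treat $(u,G(z)v)$ in four steps.

**1. Partial waves.** Let $\mathbf J$ be the total angular momentum. The operator $\mathbf d=(4\mathbf J^2+1)^{1/2}$ has eigenvalues $d\in d_0+2\mathbb N_0$, where $d_0=1$ in the Schrödinger case and $d_0=2$ in the Dirac case. Its eigenprojections are
$$\Pi_d=d\int_{SU(2)}\chi_d(\mathsf R)\,\mathcal U(\mathsf R)\,d\mathsf R,\qquad\chi_d=\frac{\sin d\theta}{\sin\theta},$$
where $e^{\pm i\theta}$ are the eigenvalues of $\mathsf R$ and $\mathcal U$ is the action of rotations. Let $\mathcal G_\mu$ be the inverse of the radial operator
$$-\frac1r\partial_r^2\,r+\frac{\mu^2-1}{4r^2}+\kappa^2-\frac{2\kappa\nu}r,$$
taken in the form sense. It exists unless $\nu\in\frac{\mu+1}2+\mathbb N_0$. In the Schrödinger case, $G(z)=\sum_d\mathcal G_d\Pi_d$.

In the Dirac case we use the operator of Martin and Glauber [MG]. With the orbital angular momentum $\mathbf L$ and the spin matrices $\boldsymbol\Sigma$, let $K=\boldsymbol\Sigma\cdot\mathbf L+1+i\gamma\,\boldsymbol\alpha\cdot\hat x$. Since $\boldsymbol\alpha\cdot\hat x$ anticommutes with $\boldsymbol\Sigma\cdot\mathbf L+1$, we have $K^2=\mathbf d^2/4-\gamma^2$, and
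$$\Big(D_0+z+\frac\gamma r\Big)(D-z)=-\frac1r\partial_r^2\,r+\frac{K^2-K}{r^2}+\kappa^2-\frac{2\kappa\nu}r .$$
Apply this to $G(z)v\in H^1$. We obtain
$$G(z)v=\sum_{d,\pm}\mathcal G_{\sqrt{d^2-4\mathsf g}\mp1}\,\Pi_d\Big(\frac12\pm\frac K{\sqrt{d^2-4\mathsf g}}\Big)\Big(D_0+z+\frac\gamma r\Big)v .$$
In both cases, the excluded values of $\nu$ occur only when $z$ is an eigenvalue.

The function $(D_0+z+\gamma/r)v$ is a test function. The operators $K$, $\mathbf d^2$ and $\mathcal U(\mathsf R)$ map test functions to test functions. Write $\Pi_d=d^{-4}\Pi_d\mathbf d^4$. It then suffices to prove, for arbitrary test functions, the tameness of
$$\sum_da(d)\,d^{-4}\,(u,\mathcal G_{\mu_d}\Pi_dv),\qquad\mu_d=\sqrt{d^2-4\mathsf g}+j_0.\tag{C.3}$$
Here $j_0=0$ in the Schrödinger case and $j_0=\pm1$ in the Dirac case, and $a(d)$ is $1$ or $(d^2-4\mathsf g)^{-1/2}$. For small $\gamma$ all $\mu_d\ge\frac12$.

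**2. The radial kernel.** The kernel of $r\mathcal G_\mu r^{-1}$ is a product of Whittaker functions, meromorphic in $\nu$. For $\operatorname{Re}\nu<\frac{\mu+1}2$ it has the classical representation ([GR, 6.669.4]; see also [Ho])
$$\sqrt{rr'}\int_0^1\rho^{\frac{\mu-1}2-\nu}F(\rho)\,d\rho,\qquad F(\rho)=\frac{\rho^{-\mu/2}}{1-\rho}\,e^{-\kappa(r+r')\frac{1+\rho}{1-\rho}}\,I_\mu\Big(\frac{4\kappa\sqrt{rr'\rho}}{1-\rho}\Big).\tag{C.4}$$
The function $F$ is holomorphic in $|\rho|<1$.

Let $\mathcal C$ run from $0$ to $-1$ with $\arg t=-\pi$, then counterclockwise around the unit circle, and back to $0$ with $\arg t=\pi$. Insert Hankel's formula for $1/\Gamma$ into the power series of $I_\mu$. For every $\lambda>0$ this gives Schläfli's representation
$$F(\rho)=\frac{(2/\lambda)^\mu}{(1-\rho)^{\mu+1}}\int_{\mathcal C}t^{\mu-1}e^{-\kappa\Theta}\frac{dt}{2\pi i},\qquad\Theta=\frac{1+\rho}{1-\rho}(r+r')-\Big(\frac\lambda t+\frac{4\rho t}{\lambda(1-\rho)^2}\Big)\sqrt{rr'} .$$

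Split (C.4) at $\rho_0=1/100$. In the *outer part* $\rho_0<\rho<1$, take $\lambda=2\sqrt\rho/(1-\rho)$. Since $t+1/t$ is real and at most $2$ on $\mathcal C$, the exponent $\Theta$ is real and
$$\Theta\ge\frac{(\sqrt r-\sqrt{r'})^2}{1-\rho}.\tag{C.5}$$
The weight multiplying $\sqrt{rr'}e^{-\kappa\Theta}$ is, up to a constant,
$$\omega_\mu=\frac{\rho^{-\nu-1/2}}{1-\rho}\,t^{\mu-1}.$$

In the *inner part*, the factor $\rho^{-\nu}$ is not subanalytic at $\rho=0$. We remove it by integrating the Taylor series of $F$ term by term and expressing the coefficients as Cauchy integrals over $|\rho|=2\rho_0$. Taking $\lambda=1$, we get an integral over this circle and $\mathcal C$, with weight proportional to
$$\omega_\mu=\frac{2^\mu\,t^{\mu-1}}{(1-\rho)^{\mu+1}}\sum_{n\ge0}\frac{\rho_0^{\,n+\frac{\mu+1}2-\nu}}{\big(n+\frac{\mu+1}2-\nu\big)\rho^{n+1}} .$$
Here $\operatorname{Re}(\kappa\Theta)\ge0$. Indeed, for $|t|=1$ we have $|\Theta-(r+r')|\le0.6\,(r+r')$, while $\operatorname{Re}\kappa\ge|\kappa|/\sqrt2$. For $-1<t<0$ the term with $1/t$ has the favourable sign. By continuation in $\nu$, the resulting formula holds for all allowed $z$.

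**3. Integration.** Thus (C.3) is a linear combination of two integrals of $\Xi J$ over the bounded variables $(\rho,t,\mathsf R)$, where
$$\Xi=\sum_da(d)\,d^{-3}\chi_d(\mathsf R)\,\omega_{\mu_d},\qquad J=\int d\hat x\iint(rr')^{3/2}\,\overline{u(r\hat x)}\cdot(\mathcal U(\mathsf R)v)(r'\hat x)\,e^{-\kappa\Theta}\,dr\,dr' .$$
The total exponent in $J$ is homogeneous of degree one in $(r,r')$. Put $r=\ell s$ and $r'=\ell(1-s)$, and integrate over $\ell$ by (C.2). The result is semialgebraic and bounded in $(s,\hat x)$. So $J$ is tame.

Fix $\gamma,z,u,v$. In the inner part, $|J|\le c$ and $|\Xi|\le c|t|^{-1/2}$. In the outer part, (C.5) gives $|J|\le c(1-\rho)^{1/2}$, and $|\chi_d|\le d$ gives $|\Xi|\le c|t|^{-1/2}(1-\rho)^{-1}$. These bounds hold with absolute values taken inside the sums and integrals, which justifies the interchanges made. They also show that $\Xi J\in L^{3/2}$. By Lemma 3(a), it remains to prove that $\Xi$ is tame.

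**4. The sum over $d$.** Write
$$t^{\mu_d-1}=t^{d+j_0-1}\exp\big[(\sqrt{d^2-4\mathsf g}-d)\log t\big].$$
The last factor is holomorphic in $\mathsf g$ and $\arg t$, and entire of exponential type in $\mathsf g\log|t|$, uniformly in $d$.

In the inner part, the finitely many terms with $n+d/2\le\nu_0+2$ have semialgebraic denominators and are tame. The other terms have denominators bounded away from zero. They decay like $2^{-n}4^{-d}$, since $2\sqrt{\rho_0}/|1-\rho|<1/4$. The factor $\chi_d$ is a Chebyshev polynomial in $\cos\theta$, bounded by $c\,2^d$ on a complex neighbourhood of $[-1,1]$. So their sum converges normally on a complex neighbourhood of the bounded variables, and has the form (4.1).

In the outer part, $\rho^{-\nu-1/2}/(1-\rho)$ is subanalytic because $\rho\ge\rho_0$ and $|\nu|\le\nu_0$. We may discard the null set $\sin\theta=0$. It remains to treat $\sum_dm(1/d)\,\zeta^d$, where $\zeta=te^{\pm i\theta}$ and
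$$m(s)=s^3\,\tilde a(s)\exp\Big(\frac{\sqrt{1-4\mathsf gs^2}-1}s\log t\Big)=\sum_{n\ge3}m_ns^n,\qquad\tilde a(s)=1\ \text{ or }\ \frac s{\sqrt{1-4\mathsf gs^2}} .$$
For small $\mathsf g$, the function $m$ is holomorphic in $|s|\le4$. Hence $b(\tau)=\sum_nm_n\tau^{n-1}/(n-1)!$ is entire and bounded by $c\exp(|\tau|/4+c|\mathsf g\log t|)$. Since $m(1/d)=\int_0^\infty e^{-d\tau}b(\tau)\,d\tau$, we obtain
$$\sum_dm(1/d)\,\zeta^d=\int_0^\infty b(\tau)\,\frac{(\zeta e^{-\tau})^{d_0}}{1-\zeta^2e^{-2\tau}}\,d\tau .$$
The integral over $\tau>1$ is holomorphic for $|\zeta|<2$ and has the form (4.1). On $0<\tau<1$ the integrand is tame. It is also bounded, because $|\zeta|\le1$ and $b(\tau)=O(\tau^2)$. Lemma 3(a) shows that $\Xi$ is tame. ∎
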